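\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\st}{\triangleright}
\newcommand{\kst}{k_{\triangleright}}

\begin{document}
\title{Conjugacy of Finite Languages Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two languages $K$ and $L$ are conjugate if $XK=LX$ holds for some nonempty language $X$. For single words, this just means that one is a cyclic shift of the other. For finite languages, the decidability of conjugacy is a long-standing open problem. We prove that it is undecidable, whether $X$ ranges over finite, regular, or arbitrary languages. This holds even if the alphabet is binary and $K$ and $L$ differ in one word. The problem is $\Sigma^0_1$-complete, because $X$ can always be chosen regular. It is decidable if every word of $K\cup L$ contains exactly one letter from a distinguished subalphabet, and undecidable if one or two such letters are allowed. Our reduction also answers a second open question: the largest solution of $XK\subseteq LX$, which is regular by a theorem of Kunc, cannot be computed.
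\end{abstract}

\section{Introduction}

Language equations~\cite{KuncSurvey,KuncOkhotin} specify sets of words in terms of operations such as concatenation. One of the simplest is the \emph{conjugacy equation}
\[ XK=LX, \]
where $K$ and $L$ are given and $X$ is an unknown nonempty language, called a \emph{conjugator}. If $K=\{k\}$ and $L=\{l\}$, a conjugator exists iff $l=pq$ and $k=qp$ for some words $p$ and $q$. Sets of words behave differently. For example, $\{a\}$ and $\{a,aa\}$ have the conjugator $a^*$, but no finite one.

This paper is about the \emph{conjugacy problem}: given two finite languages, do they have a conjugator? The equation was studied in 2001 by Cassaigne, Karhum\"aki, and Ma\v{n}uch~\cite{CKM}, who characterized the conjugate two-element sets. Cassaigne, Karhum\"aki, and Salmela~\cite{CKS} proved decidability for finite biprefix codes. To our knowledge, the general problem has remained open, for finite as well as for regular $K$ and $L$. A related question concerns the inclusion $XK\subseteq LX$. Kunc~\cite{KuncWqo} proved that its largest solution is regular whenever $L$ is regular, but his proof does not construct an automaton. Ly and Wu~\cite{LyWu} gave constructions for two special cases and left the general case open.

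The closest negative results are also due to Kunc~\cite{KuncPower}. He answered a question of Conway~\cite{Conway} with a finite language $L$ for which the largest solution of $XL=LX$ is not recursively enumerable. His method also shows that it is undecidable whether two regular languages have a conjugator that contains the empty word. These results are about the membership of a \emph{prescribed} word. The difficulty with the conjugacy problem is that no word can be prescribed: if $X$ is a conjugator, then so is the padded language $XK^n$. In fact, we will see that enough padding makes the largest conjugator regular.

Our approach has a parallel in the theory of hyperproperties. Finkbeiner and Hahn~\cite{FH} encode Post's correspondence problem in the $\forall\exists$ fragment of HyperLTL. Their formula checks only the first domino stone of each trace. It also demands, for each trace in the model, another trace from which this stone has been removed, and so all stones get checked in turn. The inclusion $XK\subseteq LX$ is a requirement of the same kind:
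\begin{quote}
for all $x\in X$ and $k\in K$, there is an $x'\in X$ that results from $xk$ by removing a first stone, which must belong to $L$.
\end{quote}
We can therefore feed the description of a computation into any word of $X$, and $X$ has to take it apart into stones from $L$.

Two features of the logic are missing in the equation. First, we cannot name a word from which the removal starts. We start instead from a shortest word of a certain form, and use a long computation of a counter machine to produce an even shorter one. Second, we cannot restrict the order in which the words of $K$ are appended. If the machine halts, the conjugator must cope with every sequence, including those that misuse our auxiliary stones. We solve this by giving every auxiliary stone a slightly shifted twin.

The construction draws on three known ideas. States are stored as offsets in a periodic word, as in the work on the equivalence of finite substitutions that began with Lisovik~\cite{HH,KL}. Faults in a counter computation are detected by accumulating weights, as for weighted automata and energy games~\cite{ABK,DDGRT}. Finally, a nonterminating computation is used to defeat every bounded lookahead, as for delay games and sequential uniformization~\cite{CL,FLZ}.

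We classify the instances by their \emph{width}. A pair $K,L$ has width $w$ if one can mark some letters of the alphabet such that every word of $K\cup L$ contains at least one and at most $w$ occurrences of marked letters. Table~\ref{tab} shows the results. Conjugacy is decidable for width one and undecidable for width two. In all cases, a regular conjugator exists if there is any conjugator at all.

\begin{table}[t]
\centering
\caption{Results on the conjugacy of finite languages}
\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
 & width one & width two & unrestricted\\ \hline
existence of a conjugator & decidable & $\Sigma^0_1$-complete & $\Sigma^0_1$-complete\\ \hline
existence of a finite conjugator & decidable & $\Sigma^0_1$-complete & $\Sigma^0_1$-complete\\ \hline
conjugators can be chosen & finite & regular & regular\\ \hline
\end{tabular}
\end{table}

\section{Conjugacy of Languages}

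Let $A$ be a finite alphabet and let $\varepsilon$ be the empty word. Throughout, $K,L\subseteq A^*$ are finite and nonempty, and $\ell$ is the maximal length of a word in $K\cup L$.

\paragraph{Decision Problems.}
The following problems take $K$ and $L$ as input. \emph{CONJ} asks whether there is a conjugator, i.e., a nonempty $X\subseteq A^*$ with $XK=LX$. \emph{FIN-CONJ} asks for a finite conjugator. \emph{INCL} asks for a nonempty $X$ with $XK\subseteq LX$.

\paragraph{Removing Stones.}
Our main tool is the iteration of the $\forall\exists$ requirement. We refer to an application of the next lemma as \emph{feeding} $k_1,k_2,\ldots$ into $x$.

\begin{lemma}\label{feed}
Let $XK\subseteq LX$ and $x\in X$. For every sequence $k_1,k_2,\ldots\in K$, there are $l_1,l_2,\ldots\in L$ and $x_0,x_1,\ldots\in X$ such that
\[ x\,k_1\cdots k_t=l_1\cdots l_t\,x_t\qquad\text{for all }t\geq0. \]
They can be chosen such that $l_t$ and $x_t$ do not depend on $k_{t+1},k_{t+2},\ldots$. If $\varepsilon\notin L$, then the infinite words $xk_1k_2\cdots$ and $l_1l_2\cdots$ are equal.
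\end{lemma}

\begin{proof}
For every word of $XK$, fix one factorization in $LX$. Let $x_0=x$, and let $l_tx_t$ be the fixed factorization of $x_{t-1}k_t$. The equation follows by induction. If $\varepsilon\notin L$, the common prefixes $l_1\cdots l_t$ of the two infinite words have unbounded length. \qed
\end{proof}

\paragraph{Closure Properties.}
A union of solutions of $XK=LX$ is a solution, so there is a largest solution. If $X$ is a solution, then so is $XK$, and $XK^n=L^nX$ for all $n$. The converse is also standard (cf.~\cite{CKM,CKS}).

\begin{lemma}\label{powers}
If $X\neq\emptyset$ and $XK^n=L^nX$ for some $n\geq1$, then the language $Y=\bigcup_{i=0}^{n-1}L^iXK^{n-1-i}$ is a conjugator of $K$ and $L$.
\end{lemma}

\begin{proof}
$YK$ is the union of the sets $L^iXK^{n-i}$ for $0\leq i<n$, and $LY$ is their union for $0<i\leq n$. The sets for $i=0$ and $i=n$ are equal. \qed
\end{proof}

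\paragraph{Counter Machines.}
A two-counter machine $M$ has finitely many states, an initial state, and a finite set $\Delta$ of transitions between states. Each transition carries an operation $\mathit{inc}_i$, $\mathit{dec}_i$, or $\mathit{zero}_i$, where $i\in\{1,2\}$. The \emph{effect} $e_i(\tau)$ of a transition $\tau$ on counter $i$ is $1$ for $\mathit{inc}_i$, $-1$ for $\mathit{dec}_i$, and $0$ otherwise.

A \emph{path} is a sequence $\tau_1\cdots\tau_r$ of consecutive transitions that starts in the initial state. The \emph{value} of counter $i$ before $\tau_j$ is $e_i(\tau_1)+\dots+e_i(\tau_{j-1})$. A path is a \emph{run} if this value is $0$ before every $\mathit{zero}_i$ and positive before every $\mathit{dec}_i$. The machine \emph{halts} if there is a bound on the length of its runs.

\begin{theorem}[Minsky~\cite{Minsky}]\label{minsky}
The halting problem for two-counter machines is $\Sigma^0_1$-complete.
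\end{theorem}

\section{Languages of Width One}

We first consider the case that there is a set $B\subseteq A$ such that every word of $K\cup L$ has exactly one occurrence of a letter from $B$. The \emph{weight} of a word is its number of occurrences of letters from $B$. A word may have many factorizations over $K$ or $L$, but the number of factors always equals its weight.

\begin{example}\label{hole}
Let $B=\{a\}$, $K=\{\varepsilon,s\}\,a\,\{\varepsilon,s,s^2\}$, and $L=\{\varepsilon,s\}\,a\,\{\varepsilon,s^2\}$. Since
\[ \{\varepsilon,s,s^2\}\{\varepsilon,s\}=\{\varepsilon,s^2\}\{\varepsilon,s\}, \]
we have $KK=LK$, and $K$ is a conjugator. The word $as$ is missing from $L$, but it can always pass its $s$ to the next factor or take an $s$ from it.
\end{example}

The decision procedure appends so many words at once that the old element of $X$ is removed in a single step. Long blocks can then be replaced by finitely many types, much as in regular delay games~\cite{HKT}.

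\begin{theorem}\label{one}
CONJ and FIN-CONJ coincide and are decidable for width one.
\end{theorem}

\begin{proof}
We claim that $K$ and $L$ are conjugate iff, for some $n\geq1$,
\begin{equation}\label{block}
XK^n=L^nX\quad\text{for a nonempty set $X$ of words of weight $n$.}
\end{equation}
One direction is Lemma~\ref{powers}. For the other, let $Y$ be a conjugator. Then $YK$ is a conjugator that contains a word of some weight $n\geq1$. Its words of weight $n$ again form a conjugator, which satisfies~\eqref{block}.

Let $U$ be the set of words over $A\setminus B$ of length less than $\ell$. A \emph{core} is a word that begins and ends with a letter from $B$. Every word of $K^n\cup L^n$ has a unique decomposition $umv$ with $u,v\in U$ and a core $m$. The same is true for the words of a set $X$ as in~\eqref{block}, because they have positive weight, are prefixes of words in $LA^*$, and are suffixes of words in $A^*K$. For a core $m$ of weight $n$, let
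\[ X_m=\{(u,v)\in U^2\mid umv\in X\}, \]
and define $K_m$ and $L_m$ in the same way from $K^*$ and $L^*$. For $R,S\subseteq U^2$, let
\[ R\diamond S=\{(u,vu',v')\mid (u,v)\in R,\ (u',v')\in S\}. \]
A word of weight $2n$ determines its two cores of weight $n$. Hence $XK^n=L^nX$ is equivalent to
\begin{equation}\label{cores}
X_m\diamond K_{m'}=L_m\diamond X_{m'}\quad\text{for all cores $m,m'$ of weight $n$.}
\end{equation}
By choosing $m'$ with $K_{m'}\neq\emptyset$, we see that $X_m\neq\emptyset$ implies $L_m\neq\emptyset$. So $X$ is finite, and Lemma~\ref{powers} yields a finite conjugator.

Call $(K_m,L_m)$ the \emph{type} of $m$, and let $\Theta_n$ be the set of types of the cores of weight $n$. Since $\diamond$ distributes over unions, \eqref{cores} remains true if every $X_m$ is replaced by the union of the sets $X_{m'}$ over all $m'$ of the same type as $m$. Thus \eqref{block} is equivalent to the existence of a nonempty solution of a finite system, with one unknown subset of $U^2$ for each type in $\Theta_n$. This can be decided from $\Theta_n$ alone.

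The cores of a given type form an effectively regular language, so their weights form an effectively ultimately periodic set. We can therefore compute the finite family $\{\Theta_n\mid n\geq1\}$ and test each of its members. \qed
\end{proof}

\section{Regular Conjugators}

For larger widths, finite conjugators no longer suffice, as the pair $\{a\},\{a,aa\}$ shows. The largest conjugator need not even be recursively enumerable~\cite{KuncPower}. In this section, we show that padding removes this complexity.

\begin{lemma}\label{pad}
Let $\varepsilon\notin K\cup L$, and let $Z$ be the largest solution of $XK=LX$. Then $ZK^N=L^NL^*F$ for some number $N$ and some finite set $F$.
\end{lemma}

\begin{proof}
Since $ZK=LZ$ is a solution, it is contained in $Z$. For $z\in Z$, let
\[ R(z)=\{y\mid z\in L^*y,\ |y|<\ell\}. \]
Feed an arbitrary sequence $k_1,k_2,\ldots$ into $z$, and let $t\geq0$ be maximal with $|l_1\cdots l_t|\leq|z|$. Then $z=l_1\cdots l_t\,y$ for some $y\in R(z)$, and $yk_1\cdots k_t=x_t\in Z$.

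So every infinite sequence over $K$ has a prefix $k_1,\ldots,k_t$ such that the set $R(z)\,k_1\cdots k_t$ intersects $Z$. Because $ZK\subseteq Z$, all longer prefixes have this property too. By K\"onig's lemma, one length works for all sequences. This length depends only on $R(z)$, and there are finitely many such sets. Hence there is an $N$ such that
\begin{equation}\label{uniform}
R(z)\,\kappa\cap Z\neq\emptyset\quad\text{for all $z\in Z$ and $\kappa\in K^N$.}
\end{equation}

Let $F$ be the set of words in $Z$ of length at most $(2N+1)\ell$. Then $L^NL^*F\subseteq L^NZ=ZK^N$. For the other inclusion, let $z\in Z$ and $\kappa\in K^N$.
\begin{itemize}
\item If $|z|<(N+1)\ell$, then $z\kappa$ is a word of $L^NZ$ of length at most $(2N+1)\ell$. Therefore $z\kappa\in L^NF$.
\item Otherwise, use~\eqref{uniform} to write $z=\lambda y$ with $\lambda\in L^*$, $|y|<\ell$, and $y\kappa\in Z$. Then $y\kappa\in F$. Since $|\lambda|>N\ell$, we also have $\lambda\in L^NL^*$. \qed
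\end{itemize}
\end{proof}

\begin{theorem}\label{regular}
Conjugate finite languages have a regular conjugator.
\end{theorem}

\begin{proof}
If $XK=LX$ and $X\neq\emptyset$, then the shortest words of $K$ and $L$ have the same length. If this length is $0$, then $A^*$ is a conjugator. Otherwise, the conjugator $ZK^N$ of Lemma~\ref{pad} is regular. \qed
\end{proof}

\section{The Full Problem}

We now translate a counter machine $M$ into finite languages $K$ and $L$ of width two. The language $L$ will consist of all words of $K$ except one, the \emph{start stone}. A product that begins with the start stone must therefore be cut in a different way. We arrange that this is possible with the same number of factors as soon as the product stops describing a run of $M$.

\subsection{Stones}

Let $B=\Delta\cup\{\st,a,b,c,d\}$ and $A=B\cup\{s\}$, and let $C$ be a constant that is fixed below. For a nonempty word $w=w_1\cdots w_r$ over $B$ and integers $p,q$ between $-C$ and $C$, the \emph{stone} with \emph{left end} $p$, \emph{label} $w$, and \emph{right end} $q$ is the word
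\[ [p,w,q]\;=\;s^{C-p}\,w_1\,s^{2C}\,w_2\,s^{2C}\cdots s^{2C}\,w_r\,s^{C+q}. \]
This word determines $p$, $w$, and $q$. Counting the letters $s$ between two labels gives
\begin{align}
[p,w,q]\,[q,w',q']&=[p,ww',q'],\label{glue}\\
[p,w,0]\,[p',w',q']&=[p,w,e]\,[p'+e,w',q'].\label{shift}
\end{align}
We call a sequence of stones \emph{matching} if its first left end is $0$ and every right end equals the next left end. It \emph{spells} the concatenation of its labels.

\begin{lemma}\label{match}
If two infinite sequences of stones have the same product and one is matching, then so is the other, and both spell the same word.
\end{lemma}

\begin{proof}
A sequence is matching iff its product has exactly $C$ letters $s$ before the first letter from $B$, and exactly $2C$ between any two consecutive letters from $B$. The spelled word is obtained from the product by erasing $s$. \qed
\end{proof}

We describe a transition $\tau$ by three stones with labels $\tau$, $a$, and $bb$. The word $\tau abb$ can also be cut into two or four labels, and this allows us to count.

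\begin{example}
Let $\tau_1$ carry $\mathit{inc}_1$ and let $\tau_2$ carry $\mathit{zero}_1$, so that $\tau_1\tau_2$ is not a run. Compare the two cuttings
\begin{align*}
&\st\mid\tau_1\mid a\mid bb\mid\tau_2\mid a\mid bb,\\
&\st\mid\tau_1\mid a\mid b\mid b\mid\tau_2a\mid bb.
\end{align*}
The second uses one additional stone for the increment and one stone fewer for the zero test, so both have seven stones. If the test had been correct, there would have been no increment to make up for the missing stone.
\end{example}

\subsection{The Reduction}

Let $\Lambda$ be the set of labels $\Delta\cup\{a,bb\}$. A sequence of labels is \emph{well-formed} if it is a prefix of $\tau_1,a,bb,\ldots,\tau_r,a,bb$ for some path $\tau_1\cdots\tau_r$. Let $\mathcal G$ be a deterministic finite automaton over $\Lambda$, with initial state $g_0$ and a partial transition function, that can read exactly the well-formed sequences. Three states for each state of $M$ suffice.

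A \emph{$\tau$-chain} from $p$ to $q$ of length $2$, $3$, or $4$ consists, respectively, of the stones
\begin{align*}
&[p,\tau a,o_1],\ [o_1,bb,q];\\
&[p,\tau,o_1],\ [o_1,a,o_2],\ [o_2,bb,q];\\
&[p,\tau,o_1],\ [o_1,a,o_2],\ [o_2,b,o_3],\ [o_3,b,q].
\end{align*}
Every chain has its own inner ends $o_j$. We identify the inner ends, the states of $\mathcal G$, and five further symbols $h,y_1,y_2,z_1,z_2$ with distinct positive multiples of $3$, and choose $C$ larger than all of them.

\begin{definition}\label{red}
The \emph{plain stones} are the stones $[0,w,0]$ with $w\in\Lambda\cup\{\st,c,d\}$. The \emph{start stone} is $\kst=[0,\st,0]$. The \emph{detour stones} form the following six \emph{detours}, where $i\in\{1,2\}$.
\begin{description}
\item[$H$:] The stones $[0,\st,e]$ and $[h,w,e]$ for $w\in\Lambda$ and $e\in\{h,-1,1\}$, and the stone $[h,d,0]$.
\item[$G$:] The stone $[0,\st,g_0]$; the stone $[g,w,g']$ for every transition of $\mathcal G$ from $g$ to $g'$ on $w$; and the stone $[g,w,0]$ for every state $g$ and every $w\in\Lambda\cup\{\st,c\}$ that $\mathcal G$ cannot read in $g$.
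\item[$Z_i$:] The stone $[0,\st,z_i]$; a $\tau$-chain of length $m$ from $z_i$ to $z_i$ for every $\tau\in\Delta$ and $2\leq m\leq3+e_i(\tau)$; and a $\tau$-chain of length $2$ from $z_i$ to $0$ for every $\tau$ that carries $\mathit{zero}_i$.
\item[$Y_i$:] The stone $[0,\st,y_i]$; a $\tau$-chain of length $m$ from $y_i$ to $y_i$ for every $\tau\in\Delta$ and $2\leq m\leq3-e_i(\tau)$; and a $\tau$-chain of length $3$ from $y_i$ to $0$ for every $\tau$ that carries $\mathit{dec}_i$.
\end{description}
The \emph{twin} of a detour stone $[p,w,q]$ is $[p+1,w,q]$. The language $K$ consists of all plain stones, all detour stones, and all twins, and $L=K\setminus\{\kst\}$.
\end{definition}

All labels have length one or two, so the pair $K,L$ has width two. No detour stone and no twin has both ends $0$, so all of them belong to $L$.

Each detour handles one way of deviating from a run. $Z_i$ and $Y_i$ handle faulty zero tests and faulty decrements. $H$ handles the letter $d$ and all stones that are not plain. $G$ handles all other plain stones that are out of place.

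Suppose that $Z_i$ or $Y_i$ is used to spell $\st\,\tau_1abb\cdots\tau_rabb$ by a matching sequence that ends in $0$. This requires that $\tau_r$ carries $\mathit{zero}_i$ or $\mathit{dec}_i$, respectively. Let $v$ be the value of counter $i$ before $\tau_r$. By adding up the chain lengths, we find that the possible numbers of stones after the first one are exactly
\begin{equation}\label{count}
2r,\ \ldots,\ 3r+v-1\quad\text{for }Z_i,\qquad\qquad
2r+1,\ \ldots,\ 3r-v\quad\text{for }Y_i.
\end{equation}
With plain stones, the corresponding number is $3r$.

\begin{lemma}\label{halts}
If $M$ halts, then $K^nK=LK^n$ and $L^nL=KL^n$ for some $n$.
\end{lemma}

\begin{proof}
Let all runs have length at most $T$, and let $n=3(T+1)$. We prove that for all $k_1,\ldots,k_n\in K$,
\begin{equation}\label{repair}
\kst k_1\cdots k_t\in L^{t+1}\quad\text{for some }t\leq n.
\end{equation}
This implies $\kst K^n\subseteq LK^n$ and $\kst L^n\subseteq L^{n+1}$. Both equations then follow from $K=L\cup\{\kst\}$.

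Let $j\leq n$ be maximal such that $k_1,\ldots,k_j$ are plain and their labels $w_1,\ldots,w_j$ form a well-formed sequence. Let $w=\st w_1\cdots w_j$. By~\eqref{glue}, we have $\kst k_1\cdots k_j=[0,w,0]$. For each $e\in\{h,-1,1\}$, the word $[0,w,e]$ is a product of $j+1$ stones of $H$. If $j<n$, we obtain~\eqref{repair} with $t=j+1$ by one of four cases.
\begin{itemize}
\item $k_{j+1}$ is a detour stone $[p,w',q]$. By~\eqref{shift},
$[0,w,0]\,k_{j+1}=[0,w,1]\,[p+1,w',q]$, and the last factor is a twin.
\item $k_{j+1}$ is a twin $[p+1,w',q]$. By~\eqref{shift},
$[0,w,0]\,k_{j+1}=[0,w,-1]\,[p,w',q]$, and the last factor is a detour stone.
\item $k_{j+1}=[0,d,0]$. Then $[0,w,0]\,k_{j+1}=[0,w,h]\,[h,d,0]$.
\item $k_{j+1}=[0,w',0]$ is any other plain stone. Let $g$ be the state of $\mathcal G$ after reading $w_1,\ldots,w_j$. Then $[0,w,g]$ is a product of $j+1$ stones of $G$. By the maximality of $j$, the automaton cannot read $w'$ in $g$. Hence $[g,w',0]$ is a stone of $G$, and $[0,w,0]\,k_{j+1}=[0,w,g]\,[g,w',0]$.
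\end{itemize}
If $j=n$, the labels describe a path of length $T+1$, which is not a run. Let $\tau_1\cdots\tau_r$ be its shortest prefix that is not a run. For some $i$, either $\tau_r$ carries $\mathit{zero}_i$ and the value $v$ of counter $i$ before $\tau_r$ is at least $1$, or $\tau_r$ carries $\mathit{dec}_i$ and $v=0$. In both cases, $3r$ is among the numbers in~\eqref{count}. So $Z_i$ or $Y_i$ yields~\eqref{repair} with $t=3r$. \qed
\end{proof}

In this proof, the detour is chosen with knowledge of the first deviation. If $M$ does not halt, we can postpone the deviation until the choice has been made. We then end the description with $c$, which blocks $H$, or with $d$, which blocks $G$. This leaves only the counting detours, and on a run they use too few stones.

\begin{lemma}\label{diverges}
If $M$ does not halt, then no nonempty $X$ satisfies $XK\subseteq LX$.
\end{lemma}

\begin{proof}
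Suppose that $X\neq\emptyset$ and $XK\subseteq LX$. Let $u=[0,c,0]$.

\smallskip\noindent\emph{$X$ contains a power of $u$.}
Feed $u,u,\ldots$ into some $x\in X$, and let $t$ exceed the number of occurrences of letters from $B$ in $x$. In the word $xu^t=l_1\cdots l_t\,x_t$, the last letter of the label of $l_t$ then lies in the $j$th copy of $u$, for some $j\leq t$. Every stone in $L$ whose label contains $c$ has right end $0$. Hence $l_1\cdots l_t=xu^j$ and $x_t=u^{t-j}$. From now on, let $n\geq0$ be minimal with $u^n\in X$.

\smallskip\noindent\emph{Feeding a run.}
Choose a run $\tau_1\cdots\tau_r$ with $r>n$. We feed into $u^n$ the plain stones with the labels
\[ \st,\ \tau_1,a,bb,\ \ldots,\ \tau_r,a,bb,\ f,\ c,\ c,\ \ldots, \]
where $f\in\{c,d\}$, and now write $l_t$ and $x_t$ for the resulting words. More than $n$ stones are fed before $f$. By Lemma~\ref{feed}, the stone $l_{n+1}$ therefore does not depend on $f$. We set $f=c$ if $l_{n+1}=[0,\st,h]$, and $f=d$ otherwise. By Lemma~\ref{match}, the sequence $l_1,l_2,\ldots$ is matching and spells
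\[ c^n\,\st\,\tau_1abb\cdots\tau_rabb\,f\,c^\omega. \]

\smallskip\noindent\emph{The sequence takes a counting detour.}
The stones of $L$ with left end $0$ are the plain stones other than $\kst$, and the detour stones of the form $[0,\st,p]$. Hence $l_1=\dots=l_n=u$ and $l_{n+1}=[0,\st,p]$ with $p\neq0$.

No stone has left end $-1$. The stones with left end $1$ have the label $\st$, which does not occur again. So no $l_t$ has right end $\pm1$. All other right ends are multiples of $3$, and hence no $l_t$ is a twin. The sequence therefore remains in one detour until it reaches the end $0$.
\begin{itemize}
\item If this detour is $H$, then $f=c$ and the letter $d$ never occurs. The sequence cannot leave $H$, but no stone of $H$ contains $c$. This is impossible.
\item If it is $G$, then $f=d$. The labels in $\Lambda\cup\{\st,c\}$ begin with distinct letters, and the description of the run is well-formed. So the sequence follows the transitions of $\mathcal G$ up to the letter $d$. No stone of $G$ contains $d$, so this is impossible too.
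\end{itemize}
Thus the detour is $Z_i$ or $Y_i$. None of its stones contains $f$, so it reaches the end $0$ after spelling $\st\,\tau_1abb\cdots\tau_jabb$ for some $j\leq r$.

\smallskip\noindent\emph{$X$ contains a smaller power of $u$.}
Let $v$ be the value of counter $i$ before $\tau_j$. Since we have fed a run, $v=0$ in the case of $Z_i$, and $v\geq1$ in the case of $Y_i$. By~\eqref{count}, the detour uses $3j-\delta$ stones after its first one, for some $\delta\geq1$. From then on, all stones $l_t$ are plain, and they cut the word exactly as the fed stones do.

Consider the sequence that consists of $n$ copies of $u$ followed by the fed stones. For large $t$, the word $l_1\cdots l_t$ is the product of its first $t+\delta$ members. By Lemma~\ref{feed}, the word $l_1\cdots l_t\,x_t$ is the product of its first $t+n$ members. Since the sequence is eventually constant, $\delta\leq n$ and $x_t=u^{n-\delta}$. As $x_t\in X$, this contradicts the minimality of $n$. \qed
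\end{proof}

\subsection{Undecidability}

The two lemmas leave a large gap between halting and nonhalting machines, which lets us treat all three problems at once. For the upper bound on INCL, we use Kunc's theorem~\cite{KuncWqo} that the largest solution of $XK\subseteq LX$ is regular if $L$ is regular.

\begin{theorem}\label{main}
CONJ, FIN-CONJ, and INCL are $\Sigma^0_1$-complete. They are already $\Sigma^0_1$-hard for pairs of width two, and also for pairs over a binary alphabet. In both cases, one may assume that $K$ is obtained from $L$ by adding one word.
\end{theorem}

\begin{proof}
For a regular language $X$, both $XK=LX$ and $XK\subseteq LX$ are decidable. To obtain membership in $\Sigma^0_1$, we enumerate the nonempty finite languages for FIN-CONJ, and the nonempty regular languages for CONJ and INCL. This suffices by Theorem~\ref{regular} and by Kunc's theorem.

The pair in Definition~\ref{red} is computable from $M$. If $M$ halts, it has the finite conjugator $K^n$ by Lemma~\ref{halts}, and is a positive instance of all three problems. Otherwise, it is a negative instance of all three by Lemma~\ref{diverges}. Hardness follows from Theorem~\ref{minsky}.

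For the binary alphabet, let $A=\{a_1,\ldots,a_m\}$ and apply the injective morphism $\varphi(a_i)=01^i$. It maps conjugators of $K,L$ to conjugators of $\varphi(K),\varphi(L)$. Conversely, let $Y\neq\emptyset$ and $Y\varphi(K)\subseteq\varphi(L)Y$. For $y\in Y$ and $k\in K$, Lemma~\ref{feed} gives $y\,\varphi(k)^\omega=\varphi(l_1)\varphi(l_2)\cdots$ with $l_t\in L$. In this infinite word, the prefix $y$ is followed by $0$, so $y\in\varphi(A^*)$. By injectivity, $X=\varphi^{-1}(Y)$ is a nonempty solution of $XK\subseteq LX$. \qed
\end{proof}

In semigroup theory, conjugacy is often defined symmetrically, by asking for solutions of both $XK=LX$ and $YL=KY$. Since Lemma~\ref{halts} provides finite solutions of both equations, this variant is undecidable as well.

Equations with constants over a free monoid are decidable by Makanin's theorem~\cite{Makanin}. FIN-CONJ shows that this theorem does not extend from words to finite sets of words.

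\begin{corollary}
Solvability of equations with constants in the monoid of nonempty finite languages over $\{0,1\}$ is undecidable, even for a single equation with one unknown that occurs once on each side.
\end{corollary}

Finally, an automaton for the largest solution of $XK\subseteq LX$ could be tested for emptiness, which would decide INCL. The constructions of Ly and Wu~\cite{LyWu} therefore cannot be extended to all finite languages.

\begin{corollary}
No algorithm computes, from finite languages $K$ and $L$, a finite automaton for the largest solution of $XK\subseteq LX$, although such an automaton always exists.
\end{corollary}

\section{Conclusion}

Conjugacy of finite languages is decidable for width one and $\Sigma^0_1$-complete from width two on. Every conjugate pair has a regular conjugator, but there is no computable bound on the size of its automaton. The undecidability proof resembles the one for $\forall\exists$ HyperLTL: a set that is closed under the removal of a first stone has to check every stone that is fed into it.

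Our languages are highly ambiguous, since the reduction compares factorizations of different lengths. We do not know whether conjugacy is decidable for all finite codes, which would extend the result for biprefix codes~\cite{CKS}. The number of words in $K$ also grows with the machine, and the problem for languages of fixed cardinality is not resolved here. A third question is whether Theorem~\ref{regular} holds for regular $K$ and $L$, where K\"onig's lemma is no longer available.

\end{document}
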